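\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\RR{\mathcal R}
\def\QQ{\mathcal Q}
\def\eps{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title{Ultradifferentiable regularity of holomorphically nondegenerate CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This article determines the regular Denjoy-Carleman classes in which the reflection principle extends from finitely nondegenerate to holomorphically nondegenerate smooth CR mappings, in arbitrary dimension and codimension. They are exactly the quasianalytic classes that satisfy the scale-growth conditions of Belotto da Silva and Kiro. In all other regular classes, including the Gevrey classes, the principle fails already for CR diffeomorphisms between submanifolds of finite type.
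\end{abstract}
\maketitle

\section{Introduction}
A reflection principle states that a CR mapping $H\colon M\to M'$ which extends holomorphically to a wedge, and is nondegenerate in a suitable sense, is as regular as $M$ and $M'$. For finitely nondegenerate mappings Lamel proved this in the analytic and in the smooth category \cite{L1,L2}, and Berhanu-Xiao \cite{BX} extended the smooth result to abstract source manifolds. F\"urd\"os \cite[Theorem 1.1]{F} obtained it in every regular Denjoy-Carleman class: if $M$ and $M'$ are generic submanifolds of class $\{\M\}$, then a $C^{k_0}$ CR mapping that is $k_0$-nondegenerate at $p_0$ and extends to a wedge is of class $\{\M\}$ near $p_0$.

Finite nondegeneracy means that a certain determinant $J$, formed from CR derivatives of the gradients of defining functions of $M'$ along $H$, does not vanish at $p_0$. In the analytic category much less is needed when $H$ is smooth. Baouendi-Jacobowitz-Treves \cite{BJT} treated CR diffeomorphisms of essentially finite hypersurfaces, and Merker \cite{M} those of minimal, holomorphically nondegenerate hypersurfaces. For a mapping, holomorphic nondegeneracy means only that $J$ has a nonzero Taylor series at $p_0$. This condition was used by Lamel-Mir \cite{LM} for formal mappings.

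We ask whether it can replace finite nondegeneracy in the theorem of F\"urd\"os. The answer depends on the weight sequence $\M=(m_k)_k$. Put
\[
h(t)=\inf_{k\ge0}t^km_k,\qquad \omega(t)=-\log h(t),
\]
and consider the following condition:
\begin{equation}\tag{G}\label{G}
\text{for every $\beta<1$ there is $R>1$ such that }\ \omega(\eps)\ge \exp(\eps^{-\beta})\,\omega(R\eps)\ \text{ for all small }\eps>0.
\end{equation}
It is equivalent to the validity, for all $\beta<1$, of the conditions $(G_\beta)$ introduced by Belotto da Silva-Kiro \cite{BK}.

\begin{Thm}\label{Main}
For a regular weight sequence $\M$ the following are equivalent.
\begin{enumerate}
\item $\M$ is quasianalytic and satisfies \eqref{G}.
\item Let $M\subseteq\C^N$ and $M'\subseteq\C^{N'}$ be any generic submanifolds of class $\{\M\}$. Every smooth CR mapping $H\colon(M,p_0)\to(M',p_0')$ that is holomorphically nondegenerate at $p_0$ and extends continuously to a holomorphic mapping in a wedge with edge $M$ is of class $\{\M\}$ near $p_0$.
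\item Let $M,M'\subseteq\C^N$ be any generic submanifolds of class $\{\M\}$, with $M$ minimal and holomorphically nondegenerate at $p_0$. Every smooth CR diffeomorphism $(M,p_0)\to(M',p_0')$ is of class $\{\M\}$ near $p_0$.
\end{enumerate}
\end{Thm}

The precise definition of holomorphic nondegeneracy opens section \ref{sec:CR}. Condition (1) holds for the logarithmic classes, given by $(\log(k+e))^{\sigma k}$ with $0<\sigma\le1$. It fails for the Gevrey classes and for some quasianalytic classes \cite[\S1]{BK}. The mappings in the theorem of F\"urd\"os are smooth by \cite{L2}. So under (1) Theorem \ref{Main} contains that theorem, and for all other regular weights it shows that no such extension exists. Neither smoothness nor nondegeneracy can be omitted, see Remark \ref{Sharp}.

On the analytic side the closest earlier work is \cite{BK}. There it is shown, for quasianalytic weights with \eqref{G} and in two variables, that a smooth quotient of a function of class $\{\M\}$ by an analytic function is of class $\{\M\}$. As in \cite{BK}, we estimate an obstruction near a real point by Taylor truncation, propagate the estimate along a thin complex region, and absorb the loss by \eqref{G}. The use of holomorphic approximations goes back to Dyn'kin \cite{D}, see also Thilliez \cite{T2}. In our problem the equation is nonlinear and the number of variables is arbitrary. Above all, the divisor $J$ depends on $H$ and is not known to be quasianalytic. We therefore introduce a class of smooth functions that are ultradifferentiable away from the complex zeros of a member of the class. We prove that it is quasianalytic, apply to it the resolution of singularities of Bierstone-Milman \cite{BM}, and deduce that it coincides with the Denjoy-Carleman class.

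Section \ref{sec:DC} contains the required facts on weights and on the propagation of smallness. The auxiliary class is prepared in section \ref{sec:app} and identified in section \ref{sec:rem}. In section \ref{sec:CR} we prove $(1)\Rightarrow(2)\Rightarrow(3)$, and section \ref{sec:ex} gives the counterexamples for $(3)\Rightarrow(1)$.

\section{Denjoy-Carleman classes and propagation of smallness}\label{sec:DC}
A sequence $\M=(m_k)_k$ of positive numbers is a \emph{regular weight sequence} if
\[
m_0=m_1=1,\qquad \sup_{k\ge1}(m_{k+1}/m_k)^{1/k}<\infty,\qquad m_k^2\le m_{k-1}m_{k+1},\qquad m_k^{1/k}\to\infty .
\]
We write $\E_\M$ for the functions of class $\{\M\}$, that is, the smooth functions which locally satisfy
\begin{equation}\label{DC}
|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!\,m_{|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
This class is stable under differentiation, composition and the solution of implicit equations. It is quasianalytic if and only if $\sum m_{k-1}/(km_k)=\infty$. See \cite[\S2]{F} for these facts.

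For a smooth function $f$ on an open subset of $\R^D$ we denote by $\tilde f$ an almost analytic extension, i.e.\ a smooth extension to $\C^D$ with $\bar\partial\tilde f$ flat on $\R^D$. By Taylor's formula two such extensions differ by $O(|\imag z|^\infty)$. The same is true of one-sided extensions that are smooth up to the real points. If $f\in\E_\M$, then by Dyn'kin's theorem (\cite{D}, \cite[Corollary 3.2]{F}) we can locally achieve
\begin{equation}\label{Dyn}
|\bar\partial\tilde f(z)|\le Ch(C|\imag z|).
\end{equation}

\emph{Until the end of section \ref{sec:rem} we assume that $\M$ is quasianalytic and satisfies \eqref{G}.} The definition of $h$ gives
\begin{equation}\label{omegak}
\omega(\eps)\ge k\qquad\text{for }\eps\le 1/(e\,m_k^{1/k}).
\end{equation}
Thus $1+\log^+\omega(\eps)$ dominates the sum of $1/k$ over these $k$. Since $m_k^{1/k}\le m_k/m_{k-1}$, integration yields
\begin{equation}\label{QA}
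\int_0\log\omega(\eps)\,d\eps=\infty .
\end{equation}
Let $R$ be the constant in \eqref{G} for $\beta=1/2$. For $\delta\le\eps$ we have $\omega(\delta)\ge\exp(\delta^{-1/2})\omega(R\eps)$. Hence for any $A,c>0$ and all sufficiently small $\eps$,
\begin{equation}\label{absorb}
(2^{-i}\eps)^{-A}\,h(2^{-i}\eps)^c\le h(R\eps)^{2(i+1)}\qquad(i\ge0).
\end{equation}
We call a quantity $a(\eps)$ \emph{negligible} if $|a(\eps)|\le h(C\eps)$ for some $C$ and all small $\eps$, uniformly in any further variables. Negligible quantities are $O(\eps^\infty)$. By \eqref{absorb}, $\eps^{-A}|a(\eps)|^c$ and $\sum_i|a(2^{-i}\eps)|$ are then negligible too. The new constant is $RC$, \emph{whatever the values of $A$ and $c$}.

\begin{Lem}\label{Prop}
There is an absolute constant $\kappa$ with the following property. Let $g$ be holomorphic with $|g|\le1$ on the $r$-neighbourhood of a path in $\C$ of length at most $\ell r$. If $|g|\le\eta\le1$ on a segment of length $r/2$ issuing from the initial point, then $|g|\le\eta^{\exp(-\kappa(\ell+1))}$ on the $r/2$-neighbourhood of the path.
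\end{Lem}
\begin{proof}
Apply the two-constants theorem in a slit disc, and then the three-circles theorem along a chain of $O(\ell+1)$ discs.
\end{proof}
In particular, negligibility of a bounded holomorphic function propagates along paths with bounded $\ell$.

\begin{Lem}\label{Laurent}
For $0<\delta\le\eps_0$ let $g_\delta$ be holomorphic with $|g_\delta|\le1$ on $\{\delta/16<|t|<\delta\}$. Suppose that $g_\delta=\tilde f+O(\delta^\infty)$ for a smooth germ $f$ at $0\in\R$, and that $|g_\delta-g_{\delta/2}|\le h(C_0\delta)$ on $[\delta/8,\delta/4]$.
\begin{enumerate}
\item We have $|f^{(k)}(0)|\le C^{k+1}k!\,m_k$, where $C$ depends only on $C_0$ and $\eps_0$.
\item If $f$ is flat at $0$, then $|g_\eps(t)|\le h(C\eps)$ for $\eps/8\le|t|\le\eps/4$ and $\eps\le\min(\eps_0,\eps_1)$, where $C$ and $\eps_1$ depend only on $C_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $c_k(\delta)$ be the Laurent coefficients of $g_\delta$. As $\delta\to0$ they tend to $c_k=f^{(k)}(0)/k!$ for $k\ge0$, and to $c_k=0$ for $k<0$. Let $\eps$ be small and $n=\omega(RC_0\eps)$. By Lemma \ref{Prop} and \eqref{absorb}, for $\delta=2^{-i}\eps$ we have $|g_\delta-g_{\delta/2}|\le e^{-2(i+1)n}$ on $|t|=\delta/4$. Therefore
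\[
|c_k(\eps)-c_k|\,(\eps/4)^k\le\sum_{i\ge0}2^{in}e^{-2(i+1)n}\le e^{-n}\qquad\text{for all integers }k\le n.
\]
For (1) take $\eps=\min(\eps_0,\eps_1,1/(eRC_0m_k^{1/k}))$. Then $n\ge k$ by \eqref{omegak}, and so $|c_k|\le2(4/\eps)^k$.

In (2) all $c_k$ vanish. For $\eps/8\le|t|\le\eps/4$ we get $|c_k(\eps)t^k|\le(2/e)^n$ if $|k|\le n$, while Cauchy's estimates give $|c_k(\eps)t^k|\le2^{-|k|}$ for all $k$. Thus $|g_\eps(t)|\le e^{-n/4}$ for large $n$, and \eqref{absorb} applies.
\end{proof}

We also need two classical facts on polynomials. Let $Q'$ be a cube in the interior of a compact cube $Q$. The Bernstein-Walsh inequality gives
\begin{equation}\label{BW}
|p(x+iy)|\le e^{C|y|\deg p}\sup\nolimits_Q|p|\qquad(x\in Q').
\end{equation}
If $f$ is smooth near $Q$, Jackson's theorem provides polynomials $P_\eps$ of degree at most $1/\eps$ such that every derivative of $P_\eps-f$ is $O(\eps^\infty)$ on $Q$. By \eqref{BW} and Taylor's formula,
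\begin{equation}\label{Jackson}
P_\eps(x+iy)=\tilde f(x+iy)+O(\eps^\infty)\qquad(x\in Q',\ |y|\le\eps).
\end{equation}

\section{Holomorphic approximation away from a divisor}\label{sec:app}
Let $J$ be a smooth germ at $x_0\in\R^D$. For a small neighbourhood $U$ of $x_0$ put
\[
\Omega_J(\eps,K)=\{x+iy:\ x\in U,\ |y|<\eps,\ |\tilde J(x+iy)|>\eps^K\}.
\]
\begin{Def}\label{DefR}
A smooth germ $f$ at $x_0$ belongs to $\RR(J)$ if there are $U$ and $C$ with the following property. For every $K$ and all sufficiently small $\eps$ there is a holomorphic function $G_\eps$ on $\Omega_J(\eps,K)$ such that
\[
|G_\eps-\tilde f|\le\eps^K\ \text{ on }\Omega_J(\eps,K),\qquad |G_\eps-f|\le h(C\eps)\ \text{ on }\Omega_J(\eps,K)\cap\R^D .
\]
\end{Def}
The choice of $\tilde f$ and $\tilde J$ is irrelevant, and the condition persists at nearby points. Letting $K$ grow slowly as $\eps\to0$, we obtain one family of \emph{approximants} $G_\eps=\tilde f+O(\eps^\infty)$ that serves for all $K$. When we verify the definition, $C$ will be independent of $K$ by the remark after \eqref{absorb}.

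\begin{Lem}\label{Ops}
\begin{enumerate}
\item $\RR(J)$ is an algebra containing the polynomials. If $J$ divides a power of $J'$ in $C^\infty$, then $\RR(J)\subseteq\RR(J')$. If $f\in\RR(J)$ then $\bar f\in\RR(\bar J)$. If $x_1f\in\RR(J)$ then $f\in\RR(x_1J)$.
\item Let $g$ be a real mapping with components in $\RR(J)$, and let $f\in\RR(J')$ at $g(x_0)$. Then $f\circ g\in\RR(J\cdot(J'\circ g))$.
\item If such a $g$ is a local diffeomorphism, then the components of $g^{-1}$ lie in $\RR(J\circ g^{-1})$.
\item If $f\in\RR(sJ)$ at $(x_0,0)$ in coordinates $(x,s)$, $s\in\R$, then $\partial_s^jf(\cdot,0)\in\RR(J(\cdot,0))$ for all $j\geq0$.
\item $\RR(J)$ is stable under differentiation.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Perform the same operations on the approximants. Division by $z_1$ costs only a power of $\eps$.

(2) Let $z\in\Omega_{J\cdot(J'\circ g)}(\eps,K)$. Then $z\in\Omega_J(\eps,K+1)$, and for a fixed large $B$ the ball of radius $\eps^{K+2}$ about $\tilde g(z)$ lies in $\Omega_{J'}(B\eps,K+1)$. On the ball of half that radius the derivative of $G^f_{B\eps}$ is $O(\eps^{-K-2})$. Hence $G^f_{B\eps}\circ G^g_\eps$ is an approximant.

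(3) The inverse of $\tilde g$ is an almost analytic extension of $g^{-1}$. Let $w\in\Omega_{J\circ g^{-1}}(\eps,K)$ and $z_0=\tilde g^{-1}(w)$. For a fixed large $B$ the approximant $G_{B\eps}$ of $g$ is defined on $|z-z_0|<2\eps^{K+1}$. Comparison with Taylor polynomials and Cauchy's estimates show that $G_{B\eps}-\tilde g=O(\eps^\infty)$ in $C^1$ on $|z-z_0|<\eps^{K+1}$. So $G_{B\eps}(z)=w$ has exactly one solution in this ball. It is holomorphic in $w$ and satisfies $|z-z_0|\le C|G_{B\eps}(z_0)-w|$. The right side is $O(\eps^\infty)$, and negligible for real $w$.

(4) For $z\in\Omega_{J(\cdot,0)}(\eps,K)$ the function $G_{2\eps}$ is holomorphic at $(z,s)$ whenever $\eps^{K+3}<|s|<2\eps^{K+1}$. Put
\[
G'_\eps(z)=\frac{j!}{2\pi i}\oint_{|s|=\eps^{K+1}}G_{2\eps}(z,s)\,\frac{ds}{s^{j+1}}=\partial_s^j\tilde f(z,0)+O(\eps^\infty).
\]
Let $x$ be a real point of $\Omega_{J(\cdot,0)}(\eps,K)$ and $\delta=2^{-i}\eps$. Both $G_{2\delta}(x,\cdot)$ and $G_\delta(x,\cdot)$ are holomorphic for $\delta^{K+2}<|s|<2\delta^{K+1}$. Their difference is negligible in terms of $\delta$ for real $s$, hence on $|s|=\delta^{K+1}$ by Lemma \ref{Prop}. So $G'_\delta(x)-G'_{\delta/2}(x)$ is negligible. Summing over $i$ shows that $G'_\eps(x)-\partial_s^jf(x,0)$ is negligible.

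(5) Apply (4) to $f(x+sv)$, which lies in $\RR(sJ(x+sv))$ by (1) and (2).
\end{proof}

The next result plays the role of the edge-of-the-wedge theorem. Let $Q=[-r,r]^D$. A \emph{slice} of height $\eps$ is a rectangle $\{x+\zeta e_j:\ |x_j+\real\zeta|\le2r,\ |\imag\zeta|\le\eps\}$, where $x\in Q$ and $e_j$ is a coordinate vector.

\begin{Prop}\label{Slices}
Let $f$ and $J$ be smooth near $3Q$. Suppose that there is $C_0$ such that for every $K$, all small $\eps$ and every slice of height $\eps$, the function $f$ has a Lipschitz extension $F$ to the slice with
\[
|F|\le C_0,\qquad |F_{\bar\zeta}|\le\eps^K,\qquad |F_{\bar\zeta}|\le h(C_0\eps)\ \text{ where }|\tilde J|\ge\eps^K .
\]
Then $f\in\RR(J)$ at $0$. In particular $\E_\M\subseteq\RR(1)$, by \eqref{Dyn}.
\end{Prop}
\begin{proof}
We may assume $|\tilde J|\le1/2$. Let $P$ and $f_0$ be the polynomials \eqref{Jackson} for $J$ and $f$. Fix a large $K$ and put $\eta_n=(2\eps^K)^{n+1}$. Let $n^*$ be the largest $n$ with $\eta_n\ge h(C_0\eps)$. The constants $C,c$ below do not depend on $K$, $n$ or $\eps$.

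For $n\le n^*$ we have $|P^nF|\le C_0$ and $|(P^nF)_{\bar\zeta}|\le\eta_n$ on every slice. Subtracting a Cauchy transform, we approximate $P^nF$ within $C\eta_n$ by a bounded holomorphic function. By Bernstein's theorem the latter is approximated on $[-r,r]$ within $C\eps^{-1}e^{-c\eps d}$ by polynomials of degree $d$. Hence, on each coordinate segment in $Q$, $P^nf$ is within $C\eta_n$ of a polynomial of degree $d\le C\eps^{-1}\log(1/\eta_n)$.

Now apply the de la Vall\'ee Poussin operator of order $d$ in each variable. It has norm at most $3$, fixes polynomials of degree $d$, and takes values in those of degree $2d$. For $1\le n\le n^*$ we obtain polynomials $f_n$ with
\[
|P^nf-f_n|\le C\eta_n\ \text{ on }Q,\qquad \deg f_n\le C\eps^{-1}\log(1/\eta_n).
\]
These bounds hold for $f_0$ as well. Since $\eta_{n+1}\ge\eta_n^2$, inequality \eqref{BW} gives $|f_{n+1}-Pf_n|\le C\eta_n^{1/2}$ for $x\in\frac12Q$, $|y|<c\eps$ and $n<n^*$.

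Put $G=f_{n^*}/P^{n^*}$. At those of these points where $|P|\ge\eps^{K/8}$,
\[
|G-f_0|\le\sum_{n<n^*}\frac{|f_{n+1}-Pf_n|}{|P|^{n+1}}\le C\sum_{n\ge0}\bigl(\sqrt2\,\eps^{3K/8}\bigr)^{n+1}\le\eps^{K/4}.
\]
At the real ones, $|G-f|\le C\eta_{n^*}^{7/8}\le Ch(C_0\eps)^{7/16}$, which is negligible. As $K$ is arbitrary, the functions $G$ are approximants at the scale $c\eps$.
\end{proof}

\section{Removal of the divisor}\label{sec:rem}
Let $\QQ$ be the sheaf of real smooth functions $f$ with the following property: at each point there is a real germ $J$, not flat at that point, such that \emph{both} $f$ and $J$ belong to $\RR(J)$. The aim of this section is the following theorem.

\begin{Thm}\label{Removal}
Every function in $\QQ$ is of class $\{\M\}$.
\end{Thm}

We first show that $\QQ$ is a quasianalytic class. The proof of the key lemma runs through all scales, in the spirit of Bang's proof of the Denjoy-Carleman theorem \cite{B}.

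\begin{Lem}\label{Flat}
Let $J\in\RR(J)$ be real and not flat at $0$, in coordinates $(x,s)$. If its Taylor series at $0$ is divisible by $s^\mu$, then $\partial_s^jJ(x,0)=0$ for $j<\mu$ and all $x$ near $0$.
\end{Lem}
\begin{proof}
\emph{Reduction to two variables.} After a substitution $x\mapsto x+sv$, some derivative $\partial_s^{\mu_0}J$ has no zeros near $0$. Fix a small $x$ and put $a_j(t)=\partial_s^jJ(tx,0)/j!$. The set of $t\in[0,1]$ at which $a_0,\dots,a_{\mu-1}$ are flat is closed and contains $0$. It suffices to show that it is open. Move one of its points to $t=0$, and increase $\mu$ until $a_\mu$ is not flat there. Let $a_\mu$ have order $p$, and put
\[
J_1(t,s)=t^{-p-(p+1)\mu}J(tx,t^{p+1}s),\qquad b_j(t)=\partial_s^jJ_1(t,0)/j!.
\]
Then $J_1$ is smooth, $b_\mu(0)\ne0$, and $b=(b_0,\dots,b_{\mu-1})$ is flat at $0$. By Lemma \ref{Ops}, $J_1\in\RR(tJ_1)$. Let $G_\eps$ be approximants of $J_1$ and let $T>0$ be small. By symmetry it suffices to show that $b=0$ on $[0,T]$. Suppose not. We use the maximum norm for vectors.

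\emph{Approximation of $b$.} Let $\tau_\eps$ be the largest number such that $|b|\le\eps^{\mu+1}$ on $[0,\tau_\eps]$. For small $\eps$ we have $\eps\le\tau_\eps<T$ and $|b(\tau_\eps)|=\eps^{\mu+1}$. Consider Taylor polynomials of degree $\mu$ on subintervals of length $\eps$. The equivalence of norms on such polynomials gives $\tilde b=O(\eps^{\mu+1})$ on the complex $\eps$-neighbourhood of $[0,\tau_\eps]$. For $t$ in this neighbourhood and $\eps/16<|s|<\eps$ it follows that $|\tilde J_1(t,s)|\ge c\eps^\mu$.

If moreover $|t|>\eps/16$, let $p_\eps(t)$ be the vector of Laurent coefficients of $G_{2\eps}(t,\cdot)$ with indices $0,\dots,\mu-1$. It is holomorphic in $t$, and $p_\eps=\tilde b+O(\eps^\infty)$. Lemma \ref{Prop}, applied in the variable $s$, and then Lemma \ref{Laurent}(2) give a constant $C$ with
\[
|p_\eps-p_{\eps/2}|\le h(C\eps)\ \text{ on }[\eps/8,\tau_{\eps/2}],\qquad |p_\eps|\le h(C\eps)\ \text{ on }[\eps/8,\eps/4].
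\]

\emph{Passing through the scales.} Fix $A=2^r\ge R$ with $r$ an integer, and put $\eps_i=A^{-i}$ and $n_i=\omega(C\eps_i)$ for large $i$. By \eqref{G}, $n_i/n_{i-1}\to\infty$. Let $\sigma_i\le\tau_{\eps_i}$ be the largest number such that $|p_{\eps_i}|\le e^{-n_{i-1}}$ on $[\eps_i/8,\sigma_i]$. Since $|p_{\eps_i}(\tau_{\eps_i})|\ge\eps_i^{\mu+1}/2>e^{-n_{i-1}}$, we have $|p_{\eps_i}(\sigma_i)|=e^{-n_{i-1}}$. On the other hand the estimates above give
\[
|p_{\eps_i}|\le(r+1)e^{-n_i}\le e^{-n_i/2}\qquad\text{on }[\eps_i/8,\max(\sigma_{i+1},\eps_i/4)].
\]
Hence $\sigma_i$ lies to the right of this interval. Lemma \ref{Prop}, with radius $\eps_i/16$, yields
\[
\eps_i\log(n_i/n_{i-1})\le C'(\sigma_i-\sigma_{i+1})+C'\eps_i .
\]
The right side is summable. By partial summation $\sum\eps_i\log n_i<\infty$, which contradicts \eqref{QA}.
\end{proof}

\begin{Prop}\label{Class}
$\QQ$ is a sheaf of algebras containing the polynomials. It is stable under differentiation, division by a coordinate, composition and local inversion of mappings. A germ of $\QQ$ with zero Taylor series is zero.
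\end{Prop}
\begin{proof}
Multiplying divisors, we can use the same $J$ for finitely many germs. Lemma \ref{Ops} then gives the algebra property and the stability under differentiation, division and inversion. It also gives stability under composition with submersions, since these preserve non-flatness.

A general composite $f(g(x))$ is the restriction of $f(g(x)+y)$ to $y=0$. So it suffices to treat the restriction to a hyperplane $s=0$. Let $s^\mu$ be the largest power dividing the Taylor series of $J$. By Lemma \ref{Flat}, $J=s^\mu J_1$ with $J_1$ smooth and $J_1(\cdot,0)$ not flat. As $f,J\in\RR(sJ_1)$, Lemma \ref{Ops}(4) shows that $f(\cdot,0)$ and $J_1(\cdot,0)=\partial_s^\mu J(\cdot,0)/\mu!$ lie in $\RR(J_1(\cdot,0))$.

Finally let $f$ be flat at $0$ and $f,J\in\RR(J)$. The germ $J^*(x,s)=J(x)(s-f(x))$ lies in $\RR(J^*)$, and its Taylor series is a nonzero multiple of $s$. Lemma \ref{Flat} gives $Jf=0$ near $0$. Since $J\neq0$ on a dense subset of a neighbourhood of $0$, we get $f=0$.
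\end{proof}

These are the axioms (3.1)--(3.6) of \cite{BM}. Hence \cite[Theorem 5.9]{BM} applies: given finitely many germs of $\QQ$, not all zero, there is a proper surjective $\QQ$-mapping from a manifold onto a neighbourhood of the base point such that their pullbacks locally generate a principal ideal, given by a monomial in suitable coordinates.

\begin{Lem}\label{Key}
Let $f,J\in\RR(J)$ at $0$ in coordinates $(x,s)$, with $J$ real and $\partial_s^\mu J(0)\ne0$ for some $\mu$. Then $|\partial_s^kf(x,0)|\le C^{k+1}k!\,m_k$ for all $k$ and all $x$ near $0$.
\end{Lem}
\begin{proof}
We may assume $|\tilde f|\le1/8$. Let $G_\eps$ be approximants of $f$, and let $a_j(x)=\partial_s^jJ(x,0)/j!$, which lies in $\QQ$. All estimates below are uniform in $x$.

\emph{Step 1: a family of circles.} Let $\pi$ be a resolution of the ideal generated by $a_j(x)t^{j+1}$, $0\le j\le\mu$, in the variables $(x,t)$. By Proposition \ref{Class}, a factor of a monomial is a monomial times a unit. So at each point of $\pi^{-1}(0)$ there are centred coordinates $w$ in which
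\[
t(w)=w^\gamma\cdot(\text{unit}),\qquad a_j(x(w))\,t(w)^j=w^\alpha q_j(w),
\]
where $\gamma\ne0$, the $q_j$ are smooth, and some $q_j(0)\ne0$. Taking $j=\mu$ shows $\alpha\le\mu\gamma$. After scaling we have $|t(w)|\le|w^\gamma|$ for small $w$. Choose a closed annulus $\mathcal A=\{\Lambda-\eta\le|\xi|\le\Lambda+\eta\}$ inside $\{2<|\xi|<3\}$ on which $\sum_jq_j(0)\xi^j$ has no zeros. As $\pi$ is proper, finitely many such charts, each as small as we please, cover the preimage of a neighbourhood of $0$.

Given small $x$ and $\eps>0$, choose $w$ in one of these charts with $\pi(w)=(x,\eps)$. Among the indices $l$ with $\gamma_l>0$ take one with minimal $|w_l|$. After a change of sign, $\tau^*=w_l>0$. Let $w(\tau)$ be $w$ with $w_l$ replaced by $\tau\in\C$. Then
\begin{equation}\label{mono}
\eps\le\tau^*\le C\eps^{1/|\gamma|},\qquad c|\tau|^{|\gamma|}\le|w(\tau)^\gamma|\le C\min(|\tau|,\eps)\quad\text{for }|\tau|\le2\tau^*.
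\end{equation}
Put $\ell=(\mu+2)|\gamma|$. Let $(X(\tau),Z(\tau))$ be the real polynomial mapping of degree at most $\ell$ that agrees with $\pi(w(\tau))$ up to $O(\tau^\ell)$ at $0$ and equals $(x,\eps)$ at $\tau^*$. Its coefficients are uniformly bounded by Taylor's formula.

Let $|\tau|\le2\tau^*$. By \eqref{mono}, $|\tau|^\ell\le C|w(\tau)^\gamma|^{\mu+2}$. Hence $|Z(\tau)|\le C|w(\tau)^\gamma|$, and for $\xi\in\mathcal A$ Taylor's formula gives
\[
\tilde J(X(\tau),\xi Z(\tau))=w(\tau)^\alpha\sum_{j\le\mu}\tilde q_j(w(\tau))\,\xi^j+O\bigl(|w(\tau)^\gamma|^{\mu+1}\bigr).
\]
If the chart is small, it follows that $|\tilde J(X(\tau),\xi Z(\tau))|\ge c|w(\tau)^\gamma|^\mu\ge c'|\tau|^{\mu|\gamma|}$.

Thus, for a fixed $B\ge5$ and all $\delta\le\eps$, the function $G_{B\delta}(X(\tau),\xi Z(\tau))$ is holomorphic for $\xi\in\mathcal A$ and $\delta/16<|\tau|<\delta$. For $\delta=\eps$ it is also holomorphic when $\tau$ lies in the $\eps/8$-neighbourhood of $[\eps/4,\tau^*]$.

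\emph{Step 2: the principal part is negligible.} For $k\ge0$ put
\[
g_\delta(\tau)=\frac1{2\pi i}\oint_{|\xi|=\Lambda}G_{B\delta}(X(\tau),\xi Z(\tau))\,\frac{\xi^k\,d\xi}{\Lambda^{k+1}} .
\]
Then $|g_\delta|\le1$. Replacing $G_{B\delta}$ by $\tilde f$ and using Stokes' formula, we see that $g_\delta=O(\delta^\infty)$ for $\delta/16<|\tau|<\delta$. For $\tau\in[\delta/8,\delta/4]$ the difference $G_{B\delta}-G_{B\delta/2}$ is negligible at the points with real $\xi\in\mathcal A$, hence for $|\xi|=\Lambda$ by Lemma \ref{Prop}. So $g_\delta-g_{\delta/2}$ is negligible on this interval, uniformly in $k$.

By Lemma \ref{Laurent}(2), $g_\eps$ is negligible on $[\eps/8,\eps/4]$. Lemma \ref{Prop} along $[\eps/4,\tau^*]$, together with \eqref{mono}, now gives
\[
|g_\eps(\tau^*)|\le h(C\eps)^{\exp(-C\eps^{1/|\gamma|-1})}.
\]
By \eqref{G} with $\beta>1-1/|\gamma|$ this is negligible, again uniformly in $k$.

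The numbers $g_\eps(\tau^*)$ are the normalized negative Laurent coefficients of $G_{B\eps}(x,\cdot)$ on $|s|=\Lambda\eps$. Let $V_\eps$ be the regular part of this Laurent series. We conclude that $G_{B\eps}(x,\cdot)-V_\eps$ is negligible for $\Lambda+\eta/3\le|s|/\eps\le\Lambda+2\eta/3$. By the Cauchy-Green formula, $V_\eps=\tilde f(x,\cdot)+O(\eps^\infty)$ on the disc $|s|\le(\Lambda+2\eta/3)\eps$.

\emph{Step 3: comparison of scales.} We have $\tilde J(x,s)=\sum_{j\le\mu}a_j(x)s^j+O(|s|^{\mu+1})$, and $a_\mu$ is bounded away from $0$. Hence, for any fixed $c>0$, $G_{B\eps}(x,\cdot)$ is holomorphic at all points $|s|\le4\eps$ at distance at least $c\eps$ from the $\mu$ roots of this polynomial. If $c$ is small enough, we can choose $s_0\in[\eps/8,\eps/4]$ and a ray from the origin such that the circle $|s|=s_0$ and the part of the ray outside it keep distance $2c\eps$ from the roots.

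Apply Lemma \ref{Prop} inwards along the ray and then along the circle. It shows that $G_{B\eps}(x,\cdot)-V_\eps$, and hence $f(x,\cdot)-V_\eps$, is negligible on a real interval about $s_0$ of length comparable to $\eps$. The same argument applies to $V_{\eps/2}$ with the same $s_0$. Both $V_\eps$ and $V_{\eps/2}$ are holomorphic and bounded on $|s|<\eps$. So by Lemma \ref{Prop} their difference is negligible on $[\eps/8,\eps/4]$. Lemma \ref{Laurent}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Removal}]
Let $f,J\in\RR(J)$ at $0$, and choose $\mu$ and $v_0$ with $\partial_{v_0}^\mu J(0)\ne0$. Apply Lemma \ref{Key} to $f(x+sv)$ and $J(x+sv)$ at $(x,v,s)=(0,v_0,0)$. We get $|\partial_v^kf(x)|\le C^{k+1}k!\,m_k$ for $x$ near $0$ and $v$ in a fixed cube. A polynomial of degree $k$ that is bounded by $1$ on this cube has coefficients at most $C_1^k$. Since $\partial_v^kf=\sum_{|\alpha|=k}(k!/\alpha!)\,v^\alpha\partial^\alpha f$, the estimate \eqref{DC} follows.
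\end{proof}

\section{Ultradifferentiable regularity of CR mappings}\label{sec:CR}
Let $\rho=(\rho_1,\dots,\rho_d)$ and $\rho'=(\rho'_1,\dots,\rho'_{d'})$ be defining functions of the generic submanifolds $M\subseteq\C^N$ and $M'\subseteq\C^{N'}$. Let $L_1,\dots,L_n$ be a commuting local basis of CR vector fields on $M$. All of these are chosen of class $\{\M\}$. A wedge with edge $M$ is a set $\{Z\text{ near }p_0:\rho(Z,\bar Z)\in\Gamma\}$, where $\Gamma\subseteq\R^d$ is a nonempty open convex cone.

\begin{Def}\label{HND}
A smooth CR mapping $H\colon(M,p_0)\to(M',p_0')$ is \emph{holomorphically nondegenerate} at $p_0$ if some $N'\times N'$ determinant $J$ whose rows are among the vectors
\[
L^\alpha\bigl(\rho'_{l,Z'}(H,\bar H)\bigr),\qquad \alpha\in\mathbb N_0^n,\quad 1\le l\le d',
\]
has a nonzero Taylor series at $p_0$. We call $M$ holomorphically nondegenerate at $p_0$ if its identity mapping is.
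\end{Def}
Finite nondegeneracy is the case $J(p_0)\ne0$. For manifolds this is the formal version of holomorphic nondegeneracy, cf.\ \cite[\S11.7]{BER}.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{Main}]
Let $\Psi\colon(\R^D,0)\to(M,p_0)$ be a parametrization of class $\{\M\}$, and let $\tilde\Psi$ be an extension satisfying \eqref{Dyn}. Put $u=H\circ\Psi$, and regard $J$ as a function on $\R^D$. We shall verify the hypothesis of Proposition \ref{Slices} for the components of $u$.

\emph{The upper half of a slice.} Since $H$ is smooth on $M$, its holomorphic extension is smooth up to the edge in a smaller wedge, with cone $\Gamma'$ \cite[\S7.5]{BER}. We have $\rho(\tilde\Psi(x+iy))=A_xy+O(|y|^2)$, where the linear map $A_x$ is surjective because $M$ is generic. After a linear change of coordinates, $A_0e_j\in\Gamma'$ for all $j$. Then $\tilde\Psi$ maps the open upper half of every small slice into the smaller wedge.

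Let $k$ bound the orders $|\alpha|$ occurring in $J$. On the upper half of a slice define
\[
u^+=H\circ\tilde\Psi,\qquad v^+=\bigl((\partial_Z^\gamma H)\circ\tilde\Psi\bigr)_{1\le|\gamma|\le k},
\]
and let $v$ be the restriction of $v^+$ to the real points. These functions are smooth up to the real axis, uniformly in the slice, and their $\bar\zeta$-derivatives are bounded by $Ch(C\imag\zeta)$.

\emph{The reflection identity.} As $L_jH=0$, the chain rule gives, for every smooth function $\Xi$ and $|\alpha|\le k$,
\[
L^\alpha\bigl(\Xi(H,\bar H)\bigr)=\sum_{|\nu|\le|\alpha|}P_{\alpha\nu}(x,\bar v)\,(\partial^\nu_{\bar Z'}\Xi)(u,\bar u).
\]
Here the $P_{\alpha\nu}(x,W)$ are polynomials in $W$ with coefficients in $\E_\M$, independent of $\Xi$. Apply this to $\Xi=\rho_l'$ and to $\Xi=\rho'_{l,Z'}$, for the pairs $(\alpha,l)$ that define $J$. We obtain a $\C^{N'}$-valued mapping $\Phi(x,Z',\bar Z',W)$, of class $\{\M\}$ and polynomial in $W$, such that
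\[
\Phi(x,u,\bar u,\bar v)=0,\qquad \det\Phi_{Z'}(x,u,\bar u,\bar v)=J .
\]
Extend its coefficients as in \eqref{Dyn} in the variables $(x,\real Z',\imag Z')$, and write $\chi$ for the complexification of $\bar Z'$. This gives a smooth mapping $\tilde\Phi(z,Z',\chi,W)$ with $|\bar\partial\tilde\Phi|\le Ch\bigl(C(|\imag z|+|\chi-\bar Z'|)\bigr)$ for bounded $W$.

\emph{The lower half of a slice.} For $z=x+\zeta e_j$ with $-\eps\le\imag\zeta\le0$ put
\[
\Theta(Z',z)=\tilde\Phi\bigl(z,Z',\overline{u^+(\bar z)},\overline{v^+(\bar z)}\bigr).
\]
Almost analytic extensions are unique up to flat terms. Therefore
\[
\Theta(\tilde u(z),z)=O(\eps^\infty),\qquad \det\Theta_{Z'}(\tilde u(z),z)=\tilde J(z)+O(\eps^\infty).
\]
Moreover $\Theta_{\bar Z'}$ and $\Theta_{\bar\zeta}$ are negligible for $|Z'-\tilde u(z)|\le\eps$.

Fix $K$. Where $|\tilde J(z)|>\eps^K/4$, the real differential of $\Theta(\cdot,z)$ at $\tilde u(z)$ has an inverse of norm $O(\eps^{-K})$, and the second derivatives of $\Theta$ are bounded. So $\Theta(\cdot,z)$ has exactly one zero $u^-(z)$ in the ball $|Z'-\tilde u(z)|\le\eps^{K+1}$. This zero is smooth in $z$, equals $u$ at real points, and satisfies $u^--\tilde u=O(\eps^\infty)$ and $du^-=O(\eps^{-K})$. Differentiating the equation gives
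\[
\Theta_{Z'}\,u^-_{\bar\zeta}=-\Theta_{\bar Z'}\,\overline{u^-_\zeta}-\Theta_{\bar\zeta}.
\]
Hence $u^-_{\bar\zeta}$ is negligible, with a constant independent of $K$ by \eqref{absorb}.

Let $\vartheta$ be a smooth function on $\C$ that vanishes on the disc of radius $1/2$ and equals $1$ outside the unit disc. Define $F=u^+$ on the upper half of the slice, and
\[
F=\tilde u+\vartheta(\eps^{-K}\tilde J)\,(u^--\tilde u)
\]
on the lower half. Then $F$ is a bounded Lipschitz extension of $u$. We have $F_{\bar\zeta}=O(\eps^\infty)$ everywhere, and $F_{\bar\zeta}$ is negligible where $|\tilde J|\ge\eps^K$. By Proposition \ref{Slices} the components of $u$ lie in $\RR(J)$.

\emph{Conclusion.} The real germ $J_0=|J|^2$ is not flat. By Lemma \ref{Ops}(1),(5), the components of $\real u$ and $\imag u$ and all their derivatives lie in $\RR(J_0)$. Now $J_0$ arises by inserting $x$ and finitely many of these functions into a function of class $\{\M\}$. Since $\E_\M\subseteq\RR(1)$, Lemma \ref{Ops}(2) gives $J_0\in\RR(J_0)$. Thus $\real u$ and $\imag u$ have components in $\QQ$, and $u\in\E_\M$ by Theorem \ref{Removal}.
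\end{proof}

For a smooth CR mapping let $H_Z$ be the restriction to $M$ of the complex Jacobian matrix of a smooth extension of $H$ whose $\bar\partial$ is flat on $M$. Its entries are CR functions.

\begin{Cor}\label{Jac}
Assume that $\M$ satisfies \textup{(2)} of Theorem \ref{Main}. Let $M,M'\subseteq\C^N$ be generic submanifolds of class $\{\M\}$ and of equal dimension, with $M$ minimal and holomorphically nondegenerate at $p_0$. If $H\colon M\to M'$ is a smooth CR mapping and $\det H_Z$ is not flat at $p_0$, then $H$ is of class $\{\M\}$ near $p_0$. In particular $(2)\Rightarrow(3)$.
\end{Cor}
\begin{proof}
By Tumanov's theorem \cite{Tu}, $H$ extends to a wedge. On $M$ we have $\rho'_{Z'}(H,\bar H)H_Z=a\rho_Z$ with a smooth $d\times d$ matrix $a$. Take Taylor series at $p_0$ and pass to the field of fractions. There $H_Z$ is invertible, hence so is $a$. By the Leibniz rule the rows $L^\alpha(\rho'_{l,Z'}(H,\bar H))H_Z$ then span the same space as the rows $L^\alpha\rho_{l,Z}$, which has dimension $N$. So $H$ is holomorphically nondegenerate.
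\end{proof}

\section{Counterexamples for the remaining weight sequences}\label{sec:ex}
In this section $\M$ is an arbitrary regular weight sequence. We first turn a failure of division into a CR diffeomorphism. For $(z,w)\in\C^d\times\C^d$ let $\varphi_j=\phi_j(z_j)+\psi_j(\real w_j)$, where $\phi_j$ and $\psi_j$ are real, of class $\{\M\}$, vanish at $0$ together with their gradients, and $\Delta\phi_j(0)\ne0$. Near the origin put
\[
\Omega=\{\imag w_j\ge\varphi_j,\ 1\le j\le d\},\qquad M_0=\{\imag w=\varphi\},\qquad \lambda=w_1+\dots+w_d .
\]

\begin{Lem}\label{Shear}
Let $u$ be smooth on $\Omega$ and holomorphic in its interior. Suppose that $f=\lambda u$ satisfies \eqref{DC} on $\Omega$, but that $u|_{M_0}$ is not of class $\{\M\}$ near $0$. Then \textup{(3)} of Theorem \ref{Main} fails for the submanifold of finite type
\[
M=\{(z_0,z,w)\in\C^{2d+1}:\ \imag w=\varphi+|\lambda z_0|^2e_1\}.
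\]
\end{Lem}
\begin{proof}
We may assume $u(0)=0$. The mapping $H(z_0,z,w)=(z_0+u(z,w),z,w)$ is a smooth CR bijection, with smooth inverse, from $M$ onto
\[
M'=\{(z_0,z,w):\ (z,w)\in\Omega,\ \imag w=\varphi+|\lambda z_0-f|^2e_1\}.
\]
It is not of class $\{\M\}$, because $M\cap\{z_0=0\}=M_0$.

To see that $M'$ is generic of class $\{\M\}$, substitute $w=s+i\varphi(z,s)+i|\eta|^2e_1$, with $s\in\R^d$ and $\eta\in\C$, into the equation $\eta=\lambda z_0-f(z,w)$. The substitution takes values in $\Omega$. So the right side is of class $\{\M\}$ in a full neighbourhood of $0$, and its $\eta$-derivative vanishes at $0$. The implicit function theorem gives a unique solution $\eta(z_0,z,s)\in\E_\M$, and $M'$ is the graph $\imag w=\varphi+|\eta|^2e_1$.

The values of the Levi form of $M$ at $0$ span $\R^d$. Thus $M$ is of finite type, and hence minimal. Let $\rho=\imag w-\varphi-|\lambda z_0|^2e_1$. At the points of $M$ with $z_0=0$ and $z=0$, the standard CR vector fields are $L_j=\partial/\partial\bar z_j$, $0\le j\le d$. For $1\le j\le d$ the rows $\rho_{j,Z}$ and $L_j\rho_{j,Z}$ are there nonzero multiples of $dw_j$ and $dz_j$, and $L_0\rho_{1,Z}=-|\lambda|^2dz_0$. Their determinant is a nonvanishing multiple of $|\lambda|^2$ on this submanifold, so it is not flat.
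\end{proof}

\begin{Prop}\label{ExA}
If $\M$ is not quasianalytic, then \textup{(3)} fails for a hypersurface in $\C^3$.
\end{Prop}
\begin{proof}
Choose intervals $I_j=[a_j,b_j]\subset(0,1)$ with midpoints $x_j$ and with pairwise disjoint neighbourhoods that tend to $0$. Cutoff functions with arbitrarily small support and $\sup_k\|\chi^{(k)}\|_\infty/(k!\,m_k)<\infty$ exist by \cite[Theorem 1.4.2]{H}. Take such $\chi_j\ge0$ with disjoint supports, equal to $1$ near $I_j$. Summing further cutoffs with small coefficients, we get $\psi_0\ge0$ in $\E_\M$, flat at $0$, that vanishes at all $x_j$ and is positive at all $a_j$ and $b_j$.

Let $\psi=\psi_0+\sum\eps_j\chi_j$, where the $\eps_j>0$ will be chosen small. The constants $C_j$ below do not depend on this choice. We take $d=1$ and $\varphi=y^2+\psi(x)$, where $z=x+iy$. For real $t$ put $P_t=(z-t)^2-iw$. On $\Omega$ we have $\real P_t\ge(x-t)^2+\psi(x)$. Define
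\[
u_j=-i\int_{I_j}P_t^{-3/2}\,dt,\qquad f_j=wu_j=\Bigl[(t-z)P_t^{-1/2}\Bigr]_{t=a_j}^{t=b_j}.
\]
If $\eps_j$ is small, then $\real P_t\ge\eps_j$ on $\Omega$ for $t\in I_j$. So the $C^k$ norm of $u_j$ on $\Omega$ is at most $C(k)\eps_j^{-k-3/2}$. For $t=a_j,b_j$ the lower bound $(x-t)^2+\psi_0(x)$ is positive and independent of the $\eps_i$. Hence Cauchy's estimates give $|\partial^\alpha f_j|\le C_j|\alpha|!\,m_{|\alpha|}$ on $\Omega$. If the $\eps_j$ are small enough, then $\psi\in\E_\M$, the function $u=\sum\eps_j^ju_j$ is smooth on $\Omega$, and $wu$ satisfies \eqref{DC}.

Since $f_j(x_j,0)=2$, we have $u(x_j,w)=2\eps_j^j/w+g_j(w)$. Here $g_j$ is holomorphic and bounded on a disc about $0$, with radius and bound independent of the $\eps_i$. At the point $(x_j,i\eps_j)\in M_0$ it follows that
\[
|\partial_w^ju|/j!\ge2/\eps_j-C_j\ge j^{j+1}m_j
\]
for small $\eps_j$. Along $M_0$ the derivative $\partial_w$ agrees with $\partial/\partial\real w$. So $u|_{M_0}$ is not of class $\{\M\}$ near $0$, and Lemma \ref{Shear} applies.
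\end{proof}

The second example rests on the loss of regularity that occurs when jets on two tangent sets are glued. For strongly non-quasianalytic classes this loss was studied by Thilliez \cite{T1}. Counterexamples to division for specially constructed quasianalytic weights are given in \cite{BK}. We need one for every weight that violates \eqref{G}.

\begin{Prop}\label{ExB}
If $\M$ does not satisfy \eqref{G}, then \textup{(3)} fails for a real-algebraic submanifold $M\subseteq\C^5$ of codimension two.
\end{Prop}
\begin{proof}
Let \eqref{G} fail for $\beta$, and choose an even $q\ge2$ with $\beta<1-1/q$. Let $E_1$ and $E_2$ be the parts of a small closed square about $0\in\C$ on which $\imag\zeta\ge0$ and $\imag\zeta\le-(\real\zeta)^q$, respectively. Consider triples $(F_1,F_2,v)$ of smooth functions on $E_1$, $E_2$ and $E_1\times E_2$, holomorphic in the interior, such that
\[
F_1(\zeta_1)-F_2(\zeta_2)=(\zeta_1-\zeta_2)\,v(\zeta_1,\zeta_2),\qquad \|F_i\|=\sup_{l}\sup_{E_i}\frac{|F_i^{(l)}|}{4^l\,l!\,m_l}<\infty .
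\]
With the $\|F_i\|$ and the $C^k$ norms of $v$ they form a Fr\'echet space $\mathcal F$. For large integers $A$ let $\mathcal F_A$ be the closed, convex, symmetric subset defined by
\[
|\partial_{\zeta_1}^jv(x,x-ix^q)|\le A^{j+1}j!\,m_j\qquad(j\ge0,\ 0\le x\le1/A).
\]
It suffices to find a triple outside all $\mathcal F_A$. Indeed, Lemma \ref{Shear} then applies with $\varphi_1=|z_1|^2$, $\varphi_2=|z_2|^2+(\real w_2)^q$ and $u=v(w_1,-w_2)$. By Baire's theorem it is enough to show that no $\mathcal F_A$ is a neighbourhood of $0$.

\emph{The test functions.} Fix $A\ge2$, and $S\ge1$ with $m_{j+1}/m_j\le S^j$ for all $j$. Put $B=2eAS$. There are arbitrarily small $\eps$ such that $\delta=2^qB\eps$ satisfies $\omega(\eps)<\exp(\eps^{-\beta})\omega(\delta)$. Choose $j\ge1$ with $h(\delta)=\delta^jm_j$. Then
\begin{equation}\label{jdelta}
\delta\ge m_j/m_{j+1}\ge S^{-j},\qquad \omega(\eps)\le\exp(\eps^{-\beta})\,j\log(1/\delta).
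\end{equation}
Let $x_1=\eps^{1/q}$, $x_0=2x_1$ and $x_2=\delta^{1/q}$. Let $\gamma$ be the arc $x-ix^q/2$, $x_1\le x\le x_2$. Put
\[
g(\zeta)=\delta^2h(\delta)\exp\bigl(-je^{(x_0-\zeta)/\delta}\bigr),\qquad F_i(\zeta_i)=\frac1{2\pi i}\int_\gamma\frac{g(\zeta)\,d\zeta}{\zeta-\zeta_i},
\]
and let $v$ be the corresponding divided difference. On the strip $|\imag\zeta|\le\delta$ we have $|g|\le\delta^2h(\delta)$. On its segment $\real\zeta=x_1$ we have
\[
|g|\le\delta^2\exp\bigl(-\tfrac j2e^{x_1/\delta}\bigr)\le\delta^2h(\eps)
\]
for small $\eps$, by \eqref{jdelta} and because $x_1/\delta$ is a constant multiple of $\eps^{1/q-1}$.

The arc $\gamma$ has distance at least $\eps/4$ from $E_1\cup E_2$. So every $C^k$ norm of $v$ is $O(\eps^\infty)$. To estimate $F_i$, deform $\gamma$, keeping its ends fixed, into two vertical segments and a horizontal one. The horizontal segment lies on $\imag\zeta=-\delta$ for $i=1$ and on $\imag\zeta=\delta$ for $i=2$. The left segment has distance at least $\eps/4$ from $E_i$, and the other two have distance at least $\delta/4$. Since $h(t)\le t^lm_l$, we get $\|F_i\|\le4\delta^2(1/\eps+1/\delta)$. Thus our triples tend to $0$ in $\mathcal F$ as $\eps\to0$.

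\emph{They do not belong to $\mathcal F_A$.} Let $\zeta_2=x_0-ix_0^q=x_0-i\delta/B$, and let $T$ be the Taylor polynomial of degree $j$ of $F_1$ at $x_0$. By the Leibniz rule, $\partial_{\zeta_1}^jv(x_0,\zeta_2)/j!=(F_2(\zeta_2)-T(\zeta_2))/(\zeta_2-x_0)^{j+1}$. Membership in $\mathcal F_A$ would therefore give
\[
|F_2(\zeta_2)-T(\zeta_2)|\le\delta h(\delta)(A/B)^{j+1}.
\]
The deformed integral continues $F_1$ to the disc $|\zeta-x_0|\le\delta/2$, where it is bounded by $\delta h(\delta)$. Hence
\[
|F_1(\zeta_2)-T(\zeta_2)|\le2\delta h(\delta)(2/B)^{j+1}.
\]
By the residue theorem, $|F_1(\zeta_2)-F_2(\zeta_2)|=|g(\zeta_2)|\ge\delta^2h(\delta)e^{-j}$. Together these estimates give $\delta\le3(eA/B)^{j+1}=3(2S)^{-j-1}<S^{-j}$, which contradicts \eqref{jdelta}.
\end{proof}

Propositions \ref{ExA} and \ref{ExB} prove $(3)\Rightarrow(1)$. This completes the proof of Theorem \ref{Main}.

\begin{Rem}\label{Sharp}
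No fixed finite order of differentiability can replace smoothness in (2) or (3). Apply the construction of Lemma \ref{Shear} with $d=1$, $\varphi=|z|^2$ and $u=z^{2k+3}/w$. It gives a $C^k$ CR diffeomorphism between real-algebraic, holomorphically nondegenerate hypersurfaces of finite type that is not smooth. Nondegeneracy cannot be omitted either. The hypersurface $\{\imag w=|z|^2\}\subseteq\C^3$ has the smooth CR automorphism $(z_0+\exp(-(w/i)^{-1/2}),z,w)$, which lies in no quasianalytic class.
\end{Rem}

\begin{Rem}
Theorem \ref{Main} concerns all codimensions at once. If only hypersurfaces are considered, quasianalyticity is still necessary by Proposition \ref{ExA}, but we do not decide whether \eqref{G} can then be weakened.
\end{Rem}

\end{document}
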